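# Existence of black hole initial data with non-expanding horizon boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isolated horizon formalism provides inner boundary conditions for the extended conformal thin sandwich equations: vanishing expansion, vanishing shear, normal shift equal to the lapse, and a slicing condition. We prove that this coupled boundary value problem is solvable on maximal slices. The conformal metric may be any asymptotically flat metric of positive Yamabe invariant, with any number of excised spheres, which need not be umbilic. A smooth, locally unique solution exists when the horizon lapse, the rotation parameters and the time derivative of the conformal metric are small. The construction also applies near any non-degenerate maximal data set with marginally outer trapped boundary, whatever the size of its extrinsic curvature. Finally we compute the ingoing expansion of the quasi-equilibrium solutions at small lapse. The horizon lapse can always be chosen so that the horizon is future marginally trapped, and can also be chosen so that it is not.

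## 1. Introduction

### 1.1 Scope of the article

A black hole in instantaneous equilibrium can be represented in Cauchy data by an excised sphere whose outgoing null normal has neither expansion nor shear. Gourgoulhon and Jaramillo [1, Sec. 11], following [2, 3, 4], expressed this as boundary conditions for the five extended conformal thin sandwich (XCTS) equations [5]. Conditions of this type remain in use in current codes [6]. These works derive or implement the boundary value problem. They do not prove that it has a solution.

The rigorous results we know of concern simpler problems. Maxwell [7] and Dain [8] solved the constraints with conditions on the expansions only, and the later extensions to variable mean curvature [9] also leave the shear free. The closest result is that of Dain, Jaramillo and Krishnan [10]. They obtain a vanishing shear, but they omit the lapse equation and require the boundary to be umbilic. They also replace the condition $b=N$ (normal shift equal to lapse) by one of Neumann type. The constraints then decouple.

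Their reason for abandoning $b=N$, recalled in [1, Sec. 11.2.2], is that it guarantees neither the positivity of the conformal factor nor the sign of the ingoing expansion $\theta_{(k)}$. The coupled system was subsequently studied numerically in [11], where the failure of the maximum principle is discussed. The XCTS equations are also known to exhibit non-uniqueness [12].

Here we solve the five coupled equations with $b=N$ and without the umbilical condition (Theorem 1), and we determine the sign of $\theta_{(k)}$ (Theorem 2). The small parameter is the overall factor $\epsilon$ of the horizon lapse. This is the integration constant left free by the slicing condition of [1, Sec. 11.3.3].

The limit $\epsilon\to0$ is singular for two reasons. First, the shift equation contains $1/N$, and the shear is cancelled in a layer of width $\epsilon$ where the extrinsic curvature is not small. Second, at wavelengths below $\epsilon$ the condition $b=N$ couples the unknowns at leading order.

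Section 2 formulates the problem and the results. Sections 3 and 4 deal with the two difficulties above, and Sec. 5 solves the non-linear equations. Section 6 is devoted to $\theta_{(k)}$. Technical points are treated in two appendices.

### 1.2 Notations and conventions

Let $\Sigma$ be a connected 3-manifold with one asymptotically flat end, whose boundary $\mathcal S$ is a finite union of spheres. The function $r$ is smooth, positive, and equal to the Euclidean radius on the end. Background metrics are smooth and satisfy $g_{ij}-\delta_{ij}=O_\infty(r^{-\mu})$ for some $\mu\in(\frac12,1)$. The symbol $O_\infty$ means that each derivative gains a power of $r$.

All operators and integrals refer to $g$, with $\int=\int_\Sigma$ and $\oint=\int_{\mathcal S}$. The unit normal $s$ to $\mathcal S$ points into $\Sigma$. The second fundamental form of $\mathcal S$ is $H_{ab}$, its trace is $H=\operatorname{div}s$, and $d$ is the differential along $\mathcal S$. We write $B_{ss}=B(s,s)$ and
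$$(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac23(\operatorname{div}W)g_{ij}.$$
"TT" means symmetric, traceless and divergence-free. Constants $C$ never depend on $\epsilon$.

Let $x$ be the distance to $\mathcal S$, and let $\mathcal C=\{x\le3x_0\}$ be a Gaussian collar, on which $s=\partial_x$. Fix a cut-off $0\le\zeta(x)\le1$, equal to $1$ near $\mathcal S$ and supported in $x<x_0$. Fix also finitely many smooth vector fields $Z=O_\infty(r)$ such that:

- for $x\le x_0$ they are all tangent to the level sets of $x$ and commute with $\partial_x$;
- on $\mathcal C$ a subfamily spans the tangent planes of these level sets;
- for $x\ge2x_0$ they span $T\Sigma$, and near infinity they include the fields $r\partial_i$.

The symbol $Z^\alpha$ denotes a product of $|\alpha|$ Lie derivatives along these fields. Let $E^0$ be the completion, for the norm $\|\nabla w\|_{L^2}$, of the smooth fields with bounded support. Let $\mathring E\subset E^0$ be the subspace of fields vanishing on $\mathcal S$. We set
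$$\|B\|_{X^k}=\sum_{|\alpha|\le k}\|Z^\alpha B\|_{L^2},\qquad \|w\|_{E^k}=\sum_{|\alpha|\le k}\|Z^\alpha w\|_{E^0}.$$
Away from $\mathcal S$ these are the usual weighted Sobolev norms. Near $\mathcal S$, the norm of $X^k$ contains no normal derivative.

We use the following standard facts.

- Hardy's inequalities bound $w/r$ in $L^2$ for $w\in E^0$, and $w/x$ in $L^2(\mathcal C)$ for $w\in\mathring E$. The map $w\mapsto r^{-1-\mu}w$ is compact from $E^0$ to $L^2$.
- A conformal Killing field in $E^0$ is zero [7, 13].
- Elements of $E^k$ have traces in $H^{k+1/2}(\mathcal S)$. A field which lies in $X^k$ together with its divergence has a normal trace in $H^{k-1/2}(\mathcal S)$.

For a TT tensor $B\in L^2$ this normal trace is given by
$$\oint B(s,W)=-\int B\cdot\nabla W=-\frac12\int B\cdot LW,\qquad W\in E^0.\tag{1.1}$$

## 2. The quasi-equilibrium boundary value problem

### 2.1 Conformal thin sandwich equations

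The physical data are $\gamma=\Psi^4g$ and $K_{ij}=\Psi^{-2}A_{ij}$, where
$$A=M+\frac{\Psi^6}{2N}(L\beta+u)\tag{2.1}$$
and $M$, $u$ are given symmetric traceless tensors. In vacuum, with $\operatorname{tr}K=\partial_t\operatorname{tr}K=0$, the equations for $(\Psi,N,\beta)$ are
$$8\Delta\Psi=R\Psi-|A|^2\Psi^{-7},\tag{2.2}$$
$$\operatorname{div}A=0,\tag{2.3}$$
$$8\Delta(N\Psi)=\left(R+7|A|^2\Psi^{-8}\right)N\Psi .\tag{2.4}$$
At infinity we require $\Psi-1,\ N-1,\ \beta\in E^0$.

For $M=0$ this is the XCTS system, with $u^{ij}$ the time derivative of the inverse conformal metric. Quasi-equilibrium in the bulk means $M=u=0$. The term $M$ is the free tensor of the weighted decomposition of Pfeiffer and York [5]. We include it to reach large extrinsic curvatures.

### 2.2 Boundary conditions

On $\mathcal S$ we impose
$$4\partial_s\Psi+H\Psi+\Psi^{-3}A_{ss}=0,\tag{2.5}$$
$$\beta=N\Psi^{-2}s-V,\tag{2.6}$$
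where $V$ is tangent to $\mathcal S$. The first condition is $\theta_{(\ell)}=0$, and the normal part of the second is $b=N$.

Smooth free data $(M,u,V)$ are called *admissible* if $M=0$ on $\mathcal S$ and
$$D_aV_b+D_bV_a-(D\cdot V)q_{ab}=u_{ab}-\tfrac12(q^{cd}u_{cd})q_{ab}.\tag{2.7}$$
Here $q$ and $D$ are the metric and connection induced by $g$ on $\mathcal S$. For $u=0$, Eq. (2.7) says that $V$ is a conformal Killing field of $\mathcal S$.

By (2.1), (2.6) and (2.7), the traceless tangential part of $A$ equals that of $\Psi^4H_{ab}$. This is the vanishing of the shear. Thus $\mathcal S$ satisfies the complete non-expanding horizon condition $\Theta_{ab}=0$ of [1].

It remains to fix the lapse. For a 1-form $\omega$ on $\mathcal S$, let $\mathcal P\omega$ solve $\Delta_{\mathcal S}\mathcal P\omega=D\cdot\omega$, with zero mean on each component. Given $\varphi\in C^\infty(\mathcal S)$, we require
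$$\boxed{\ \ln(N\Psi^a)=\ln\epsilon+\varphi+\tau\,\mathcal P\big(\Psi^{-4}A(s,\cdot)\big)\ }\tag{2.8}$$
in either of two cases.

- **Dirichlet condition: $\tau=0$, $a<4$.** This includes prescribing $N$ or $N\Psi$, as in [3].
- **Slicing condition: $\tau=1$, $a=0$.** The Hájíček form is $\Omega=d\ln N-\Psi^{-4}A(s,\cdot)$, so (2.8) reads $D\cdot\Omega=\Delta_{\mathcal S}\varphi$. This conformally invariant relation is the condition of [1, Sec. 11.3.3], and $\ln\epsilon$ is its integration constant. The choice $\varphi=0$ gives the preferred sections of [14].

The problem is conformally covariant. Under $g\to\vartheta^4g$ one replaces $(\Psi,A_{ij},M_{ij},u_{ij})$ by $(\vartheta^{-1}\Psi,\vartheta^{-2}A_{ij},\vartheta^{-2}M_{ij},\vartheta^4u_{ij})$ and $\varphi$ by $\varphi-a\ln\vartheta$, keeping the normalization of $\mathcal P$. We may therefore work with any convenient metric in the conformal class.

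### 2.3 Seeds

A *seed* is a pair $(g,A_0)$, with $A_0=O_\infty(r^{-1-\mu})$ a smooth TT tensor, such that
$$R=|A_0|^2,\qquad H+(A_0)_{ss}=0.$$
It is thus a maximal vacuum data set with $\theta_{(\ell)}=0$. Its shear is arbitrary. The seed is *non-degenerate* if the form
$$Q(\phi,w)=\int\left(\nabla\phi\cdot\nabla w+|A_0|^2\phi w\right)-\oint H\phi w$$
has no kernel on $E^0$. This form is the linearization of (2.2) and (2.5) with respect to $\Psi$.

A conformal class is *Yamabe positive* if
$$\inf_{w\in E^0\setminus\{0\}}\|w\|_{L^6}^{-2}\Big[\int(8|\nabla w|^2+Rw^2)-2\oint Hw^2\Big]>0 .$$
We use two results of Maxwell [7].

**(i)** A class is Yamabe positive if and only if it contains a metric $g$ with $R=0$ and $H=0$.

**(ii)** Such a class contains a metric $g'$ with $R'=0$ and $H'>0$. Let $A'$ be any decaying TT tensor of $g'$ with $-H'\le A'_{ss}\le0$; the value of $A'_{ss}$ can be prescribed. The barrier method, with subsolution $1$, gives $\Psi_0\ge1$ such that $(\Psi_0^4g',\Psi_0^{-2}A')$ is a seed.

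The seed $(g,0)$ of (i) is clearly non-degenerate. So are the seeds of (ii). To see this, put $t=1/\Psi_0$ and $w=1-t\geq0$. The conformal transformation laws give
$$8\Delta t=|A_0|^2t,\qquad 4\partial_st+Ht=H't^3,\qquad 0\le H\le H't^6 .$$
Hence $w$ is superharmonic and
$$\partial_sw+Hw=H\left(1-\tfrac34t\right)-\tfrac14H't^3\le\tfrac14H't^3(4t^3-3t^4-1)\le0 .$$
If $w$ were identically zero we would have $A_0=0$ and $H'=H=0$, which is excluded. The strong maximum principle and Hopf's lemma then give $w>0$, and the last inequality above is strict. For $\phi$ of bounded support,
$$Q(\phi,\phi)=\int w^2\Big|\nabla\frac\phi w\Big|^2+\int\Big(|A_0|^2-\frac{\Delta w}w\Big)\phi^2-\oint\frac{\partial_sw+Hw}w\,\phi^2\ \ge\ C^{-1}\oint\phi^2 .$$
The inequality extends to $E^0$. An element of the kernel therefore vanishes on $\mathcal S$, and then $Q(\phi,\phi)=0$ forces $\phi=0$.

### 2.4 Statement of the results

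We measure the free data by
$$\eta=\|M-A_0\|_{X^3}+\|u\|_{X^3}+\|u\|_{C^4(\mathcal C)}+\|V\|_{C^5(\mathcal S)} .$$

**Theorem 1.** *Fix a non-degenerate seed $(g,A_0)$, a function $\varphi$, and $(a,\tau)$ as in Sec. 2.2. There are $\epsilon_0,\eta_0,\delta,C>0$ with the following property. For $0<\epsilon\le\epsilon_0$ and all admissible data with $\eta\le\eta_0$, the problem (2.1)–(2.8) has a solution which is smooth up to $\mathcal S$, has $\Psi>0$ and $N>0$, and satisfies*
$$\|A-A_0\|_{X^3}+\|\Psi-1\|_{E^3}\le C(\sqrt\epsilon+\eta).\tag{2.9}$$
*It is the only such solution for which the left-hand side of (2.9) is at most $\delta$.*

Note that $\eta_0$ does not shrink with $\epsilon$. The seed (i) gives the first consequence.

**Corollary 1.** *In every Yamabe positive conformal class, the XCTS equations ($M=0$) with the boundary conditions (2.5)–(2.8) are solvable for all sufficiently small $\epsilon$, $u$ and $V$.*

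**Example 1 (binary black holes).** The exterior of two disjoint closed round balls in flat space is Yamabe positive, at any separation [10, Sec. III.B]. A shift asymptotic to a rigid rotation $\xi$ is covered by writing $\beta=(1-\zeta)\xi+\beta'$. This adds to $u$ the tensor $L((1-\zeta)\xi)$, which has compact support away from $\mathcal S$. Corollary 1 thus yields the binary data of [3] for small horizon lapse and small orbital and spin angular velocities.

**Corollary 2.** *Every non-degenerate seed, and in particular every data set (ii), is a limit in the norm (2.9) of solutions in the same conformal class with $\Theta_{ab}=0$ and $b=N$. If $(A_0)_{ss}<0$, these can be taken with $\theta_{(k)}<0$.*

*Proof.* Take $u=0$, $V=0$ and $M=(1-\zeta(x/\epsilon))A_0$. The fields $Z$ annihilate $x$ near $\mathcal S$, so $\eta=O(\sqrt\epsilon)$. By (2.9), $A_{ss}\to(A_0)_{ss}$ in $H^{5/2}(\mathcal S)$, hence uniformly. Finally, on a maximal slice with $\theta_{(\ell)}=0$ one has [1, Sec. 11.2.1]
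$$N\theta_{(k)}=\Psi^{-6}A_{ss}.\qquad\square\tag{2.10}$$

No smallness of $A_0$ is needed here. The horizon areas and the angular momenta $\frac1{8\pi}\oint A(s,\xi)$ converge by the trace theorems, and the ADM energy-momentum converges by [15].

When $A_0=0$, the estimate (2.9) says nothing about the sign of $\theta_{(k)}$. This is the subject of the second theorem.

**Theorem 2.** *Consider the solutions of Corollary 1, in any Yamabe positive class.*

*(a) There is a non-empty open set of functions $\varphi$ with the following property. For all small $\epsilon$, and all admissible $(u,V)$ with $\eta/\epsilon$ small enough, $\theta_{(k)}<0$ everywhere on $\mathcal S$.*

*(b) There is another non-empty open set of functions $\varphi$ for which, under the same conditions, $\theta_{(k)}>0$ at some point.*

## 3. The momentum constraint with a small lapse

### 3.1 Reference lapse

Put $f=\exp\big(\varphi+\tau\mathcal P(A_0(s,\cdot))\big)$. Let $N_0$ and $N_1$ solve $\Delta N_i=|A_0|^2N_i$ with
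$$N_0|_{\mathcal S}=0,\quad N_0\to1,\qquad N_1|_{\mathcal S}=f,\quad N_1\to0 .$$
By the maximum principle both are positive in the interior, and $\kappa:=\partial_sN_0>0$ on $\mathcal S$. The reference lapse is
$$\rho=N_0+\epsilon N_1,\qquad0\le\epsilon\le1 .$$
It is comparable to $x+\epsilon$ on $\mathcal C$. It also satisfies $|Z^\alpha\rho|\le C\rho$ and $\rho-1=O_\infty(r^{-\mu})$.

### 3.2 A uniform Korn inequality

The natural energy of the shift equation controls only $\int\rho|A|^2$, whereas the source of (2.2) is $|A|^2$. We therefore take shift over lapse as the unknown, and define
$$L_\rho Y=\rho^{-1}L(\rho Y).$$
By Hardy's inequalities, $L_\rho:\mathring E\to L^2$ is uniformly bounded.

**Lemma 1.** *For $0\le\epsilon\le1$, the operator $\operatorname{div}L_\rho:\mathring E\to\mathring E^*$ is an isomorphism with uniformly bounded inverse.*

*Proof.* Let $\lambda=\zeta\,\partial_x\ln\rho$. Uniformly in $\epsilon$,
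$$\nabla\ln\rho=\lambda s+O(r^{-1-\mu}),\qquad\lambda=O(1/x),\qquad\operatorname{div}(\lambda s)=-\lambda^2+O(1/x).$$
Take $Y$ smooth and compactly supported in the interior. Write $\simeq$ for equality up to $O(\|\nabla Y\|_{L^2}\|r^{-1-\mu}Y\|_{L^2})$. The usual Korn identity, whose Ricci term is such an error, gives
$$\frac12\int L_\rho Y\cdot LY\simeq\int\Big[|\nabla Y|^2+\tfrac13(\operatorname{div}Y)^2+\lambda\,LY(s,Y)\Big].$$
On the collar, write $Y=Y_ss+Y_\parallel$. Then
$$LY(s,Y)=\tfrac12\partial_x\left(|Y|^2+Y_s^2\right)+s\cdot\nabla_{Y_\parallel}Y-\tfrac23Y_s\operatorname{div}Y .$$
We integrate the first term by parts. The error $\int_{\mathcal C}|Y|^2/x$ is of the allowed type, by Hardy's inequality. We obtain
$$\frac12\int L_\rho Y\cdot LY\simeq\int\Big[|\nabla Y|^2+\lambda\,s\cdot\nabla_{Y_\parallel}Y+\tfrac12\lambda^2|Y_\parallel|^2\Big]+\int\Big[\tfrac13(\operatorname{div}Y-\lambda Y_s)^2+\tfrac23\lambda^2Y_s^2\Big].$$
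The first bracket is at least $\frac12|\nabla Y|^2$. Hence, on all of $\mathring E$,
$$\int L_\rho Y\cdot LY\ge\tfrac12\|\nabla Y\|_{L^2}^2-C\|r^{-1-\mu}Y\|_{L^2}^2.\tag{3.1}$$
The operator is therefore Fredholm of index zero.

Suppose that $\|Y_j\|_{E^0}=1$ and $\operatorname{div}L_{\rho_j}Y_j\to0$, with $\epsilon_j\to\epsilon\in[0,1]$. By (3.1) and compactness, a subsequence has a weak limit $Y\ne0$. This limit satisfies $\operatorname{div}L_\rho Y=0$. Testing with $\rho Y\in\mathring E$ gives $\int\rho|L_\rho Y|^2=0$. So $\rho Y$ is a conformal Killing field in $E^0$ and vanishes, a contradiction. This proves injectivity and the uniform bound. $\square$

### 3.3 Solution operators

For $F\in L^2$, let $\Pi F=F+L_\rho Y$, with $Y\in\mathring E$ chosen so that $\operatorname{div}\Pi F=0$. For $\epsilon>0$ and $z\in H^{1/2}(\mathcal S)$, put
$$Tz=\Pi\Big[\frac\epsilon{2\rho}L(\zeta N_1\bar z\,s)\Big],$$
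where $\bar z$ is any $H^1$ extension of $z$ to $\mathcal C$. Thus $Tz$ is the unique TT tensor of the form $L\beta/2\rho$ with $\beta\in E^0$ and $\beta|_{\mathcal S}=\epsilon fz\,s$.

Lemma 1 and Appendix A.1 give, for every $k$,
$$\|\Pi F\|_{X^k}\le C\|F\|_{X^k},\qquad\|Tz\|_{X^k}\le C\|z\|_{H^{k+1/2}},\qquad\|Tz\|_{X^k}\le C\sqrt\epsilon\,\|z\|_{H^{k+1}}.\tag{3.2}$$
For the second bound, take $\bar z$ harmonic and use $\epsilon/\rho\le C$. For the third, take $\bar z$ independent of $x$ and use $\int_0^{x_0}(\epsilon/\rho)^2dx\le C\epsilon$.

Equation (1.1) with $W=\beta$ gives the energy identity
$$\frac1\epsilon\int\rho|Tz|^2=-\oint fz\,(Tz)_{ss}.\tag{3.3}$$

## 4. Coupling through the horizon

Write $A=A_0+B$, and define $z$ on $\mathcal S$ by
$$N\Psi^{-2}=\epsilon fe^z .$$
With $c=a+2$, the lapse condition (2.8) becomes
$$z=-c\ln\Psi+\tau\mathcal P\big(\Psi^{-4}A(s,\cdot)-A_0(s,\cdot)\big).\tag{4.1}$$

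Set $\Psi=1+\phi$. The linearizations of (2.2) and (2.5) are
$$\Delta\phi-|A_0|^2\phi=-\tfrac14A_0\cdot B,\qquad\partial_s\phi+H\phi=-\tfrac14B_{ss}.\tag{4.2}$$
The form $Q$ is a compact perturbation of the scalar product of $E^0$. Non-degeneracy therefore gives a unique solution $\phi\in E^0$ for each TT tensor $B\in L^2$. The linearization of (4.1) is $z=GB$, with
$$GB=-c\phi+\tau\mathcal P\omega,\qquad\omega=B(s,\cdot)-4\phi A_0(s,\cdot).$$
The operator $G$ is independent of $\epsilon$ and is bounded from $X^k$ to $H^{k+1/2}(\mathcal S)$ (Appendix A.1).

The loop $z\mapsto GTz$ is not small, since the gain $\sqrt\epsilon$ in (3.2) costs half a derivative. We must estimate its actual size.

**Lemma 2.** *For small $\epsilon$, the operator $1-GT$ is invertible on $H^{k+1/2}(\mathcal S)$ for each $k\ge0$, with inverse bounded uniformly in $\epsilon$.*

*Proof.* By Appendix A.1 it suffices to take $k=0$. By the method of continuity it then suffices to exclude sequences $\epsilon\to0$, $t\in[0,1]$ and smooth $z$ such that
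$$\|z\|_{H^{1/2}}=1,\qquad z-t\,GTz\to0\ \text{ in }H^{1/2}.\tag{4.3}$$
Let $B=Tz$, let $\phi$ solve (4.2), and let $I$ be the common value of the two sides of (3.3).

*Weak limits.* The tensor $B$ is bounded in $L^2$, so $I$ is bounded and $\int\rho|B|^2\to0$. Thus $B\to0$ weakly. The same follows for $\phi$, $GB$ and $z$.

Let $h\in E^0$ be harmonic with $\partial_sh=-z$. Then $h\to0$ weakly in $H^2(\mathcal C)$, hence strongly in $H^1(\mathcal C)$ and $H^1(\mathcal S)$. Put
$$y=-\partial_xh,\qquad\varpi=\zeta N_1,\qquad p^2=\int\varpi|\nabla^2h|^2 .$$
On $\mathcal S$ we have $y=z$ and $\varpi=f$. The function $\Delta y$ is bounded in $L^2(\mathcal C)$. Since $\varpi\le\rho/\epsilon$, we also have $\int\varpi|B|^2\le I$. The terms denoted by $o(1)$ below arise from products of a bounded factor with one that tends strongly to zero by compactness.

*Two identities.* Suppose that $w\to0$ weakly in $H^1(\mathcal C)$. On $\mathcal S$ we have $\Delta_{\mathcal S}h=\partial_xy+Hy$. Integrating by parts on $\mathcal S$ and then in $\mathcal C$ gives
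$$\oint f\,dw\cdot dh=-\oint fw\,\partial_xy+o(1)=\int\varpi\,\nabla w\cdot\nabla y+o(1).\tag{4.4}$$
Integrating Bochner's formula, as in Reilly's identity [16], gives
$$p^2=-\oint f\,\nabla^2h(s,\nabla h)+o(1)=\oint f\,(dz\cdot dh-z\,\partial_xy)+o(1).$$
Together with (4.4) for $w=y$, this yields
$$\oint f\,dz\cdot dh=\int\varpi|\nabla y|^2+o(1)=\tfrac12p^2+o(1).\tag{4.5}$$

*The energy.* A symmetric traceless tensor satisfies $|B(s,\cdot)|^2\le\frac23|B|^2$. By (1.1) with $W=\varpi ys$, and by (4.5),
$$I=\int\varpi B(s,\nabla y)+o(1)\le p\sqrt{I/3}+o(1).$$
Therefore
$$I\le\tfrac13p^2+o(1).\tag{4.6}$$

*The conformal factor.* Test (4.2) with $\varpi y$ and use (4.4) with $w=\phi$:
$$\oint f\,d\phi\cdot dh=\frac14\oint fzB_{ss}+o(1)=-\tfrac14I+o(1).$$

*The Hájíček term.* We have $\oint(d\mathcal P\omega-\omega)\cdot d(fh)=0$, and $dh=\nabla h+zs$ on $\mathcal S$. Hence, by (1.1) with $W=\varpi\nabla h$,
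$$\oint f\,d\mathcal P\omega\cdot dh=\oint fB(s,\nabla h)-I+o(1)=-\int\varpi B\cdot\nabla^2h-I+o(1)\le p\sqrt I-I+o(1).$$

*Conclusion.* Pairing the differential of (4.3) with $f\,dh$ gives
$$\tfrac12p^2\le t\Big[\frac c4I+\tau\big(p\sqrt I-I\big)\Big]+o(1).$$
We bound the bracket by means of (4.6).

- If $\tau=0$, it is at most $\max(c,0)\,p^2/12+o(1)$, with $c<6$.
- If $\tau=1$, then $c=2$ and it equals $p\sqrt I-I/2\le\big(\frac1{\sqrt3}-\frac16\big)p^2+o(1)$.

In both cases the coefficient of $p^2$ is less than $\frac12$, so $p\to0$. By (4.5), $y\to0$ in $H^1$ near $\mathcal S$. Hence $z\to0$ in $H^{1/2}$, contradicting (4.3). $\square$

It follows that
$$(1-TG)^{-1}=1+T(1-GT)^{-1}G\tag{4.7}$$
is uniformly bounded on the TT tensors of $X^3$.

## 5. Solution of the non-linear problem

We now prove Theorem 1. We use an algebra $\mathcal B\subset L^\infty$ of multipliers and a space $\mathcal F$ of sources, defined in Appendix A.2. They satisfy the continuous inclusions
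$$E^3\subset\mathcal B,\qquad\mathcal B\cdot X^3\subset X^3,\qquad X^3\cdot X^3\subset\mathcal F,\qquad\mathcal B\cdot\mathcal F\subset\mathcal F.\tag{5.1}$$
The operator $\Delta-|A_0|^2$ has bounded solution operators into $E^3$ for sources in $\mathcal F$, with either Robin data $\partial_s\phi+H\phi\in H^{5/2}(\mathcal S)$ or Dirichlet data in $H^{7/2}(\mathcal S)$.

### 5.1 Conformal factor and lapse

Let $B$ be TT and small in $X^3$. By (5.1), and because $H^{5/2}(\mathcal S)$ is an algebra, the non-linear terms of (2.2) and (2.5) are analytic in $(B,\Psi-1)\in X^3\times E^3$. The implicit function theorem gives a locally unique solution $\Psi(B)$, with $\Psi(0)=1$. Equation (4.1) then defines an analytic map
$$z(B)=GB+O(\|B\|_{X^3}^2)\in H^{7/2}(\mathcal S).$$

Equation (2.4) is linear in $N\Psi$, with a non-negative potential and boundary value $\epsilon fe^z\Psi^3$. Its unique solution is $N\Psi=\rho+v_0+\epsilon v_1$, where
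$$(\Delta-|A_0|^2)v_i=\tfrac78\left(|A|^2\Psi^{-8}-|A_0|^2\right)(N_i+v_i),$$
$$v_0|_{\mathcal S}=0,\qquad v_1|_{\mathcal S}=f(e^z\Psi^3-1).$$
The coefficient on the right-hand side is small in $\mathcal F$. A Neumann series shows that $v_i\in E^3$ and $\Delta v_i\in\mathcal F$ depend analytically on $B$ and vanish at $B=0$. None of the maps $\Psi,z,v_0,v_1$ involves $\epsilon$.

The ratio of the conformal lapse to the reference lapse is
$$n:=\frac{N\Psi^{-6}}\rho=\Psi^{-7}\Big(1+\frac{v_0}\rho+\frac\epsilon\rho v_1\Big).$$
Appendix A.3 bounds $v_0/\rho$ in $\mathcal B$. Thus $B\mapsto n-1\in\mathcal B$ is Lipschitz near $0$, uniformly in $\epsilon$, and vanishes at $0$. In particular $\Psi$ and $N$ are positive.

### 5.2 Shift

Extend $V$ to $\hat V=\zeta(V+xV_1)$, with $V$ and $V_1$ independent of $x$. The term $xV_1$ adds $V_1+\frac13(V_1\cdot s)s$ to $L\hat V(s,\cdot)$ on $\mathcal S$. We can therefore choose $V_1$ so that $L\hat V(s,\cdot)=u(s,\cdot)$ there.

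By (2.7) and tracelessness, the whole tensor $u-L\hat V$ then vanishes on $\mathcal S$. Consequently
$$F_0=\frac{u-L\hat V}{2\rho}\qquad\text{satisfies}\qquad\|F_0\|_{X^3}\le C\eta .$$

A shift in $E^0$ satisfies (2.6) if and only if
$$\beta=\epsilon\zeta N_1\overline{e^z}\,s-\hat V+2\rho Y,\qquad Y\in\mathring E .$$
Equation (2.1) can be written as
$$B=\frac{L\beta+u}{2\rho}+n(M-A_0)+(1-n)B.$$
Applying $\Pi$, we see that the remaining equations are equivalent to
$$\boxed{\ B=T(e^z)+\Pi\big[F_0+n(M-A_0)+(1-n)B\big]\ }\tag{5.2}$$
Subtracting $TGB$ from both sides gives
$$B=(1-TG)^{-1}\Big\{T1+T(e^z-1-GB)+\Pi\big[F_0+n(M-A_0)+(1-n)B\big]\Big\}.\tag{5.3}$$

By (3.2) and (4.7), the right-hand side has norm at most $C(\sqrt\epsilon+\eta)$ at $B=0$. On the ball $\|B\|_{X^3}\le\delta$ its Lipschitz constant is at most $C(\delta+\eta)$. Choose first $\delta$, then $\epsilon_0$ and $\eta_0$, small. The contraction principle gives a unique fixed point in the ball, and it satisfies (2.9).

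Conversely, any solution in the uniqueness class of the theorem has $\Psi=\Psi(B)$ and the lapse of Sec. 5.1. It therefore gives this fixed point, and $L\beta$ determines $\beta$. Smoothness is shown in Appendix B. This proves Theorem 1.

Equation (5.3) also shows that $B$ is Lipschitz in the free data, uniformly in $\epsilon$.

## 6. Sign of the ingoing expansion

In this section $A_0=M=0$, $R=0$ and $H=0$, so that $f=e^\varphi$. We take $u=0$ and $V=0$ until the last step of the proof of Theorem 2.

### 6.1 Reduction to a linear problem

By (3.2), $T1/\sqrt\epsilon$ is bounded in every $X^k$. By (3.3), $\int\rho|T1|^2=O(\epsilon^{3/2})$. Thus $T1/\sqrt\epsilon\to0$ weakly, and compactness gives $(T1)(s,\cdot)=o(\sqrt\epsilon)$ in $H^{5/2}$.

Since $A_0=0$, the operator $G$ depends only on this trace. Equations (5.3) and (4.7) then give $B=T1+o(\sqrt\epsilon)$ in $X^3$. Again because $A_0=0$, the bulk sources in Sec. 5.1 are quadratic in $B$. Hence
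$$\|\Psi-1\|_{E^3}+\|z\|_{H^{7/2}}+\|n-1\|_{\mathcal B}\le C\big(\|B(s,\cdot)\|_{H^{5/2}}+\|B\|_{X^3}^2\big)=o(\sqrt\epsilon).$$
Insert this in (5.2) and use the last bound of (3.2). We get $B-T1=o(\epsilon)$ in $X^2$. Since $H^{3/2}(\mathcal S)\subset C^0$,
$$A_{ss}=(T1)_{ss}+o(\epsilon)\quad\text{uniformly on }\mathcal S.\tag{6.1}$$

### 6.2 The renormalized boundary operator

For $b\in C^\infty(\mathcal S)$, let $B_\epsilon[b]$ be the TT tensor $L\beta/2\rho$ with $\beta\in E^0$ and $\beta|_{\mathcal S}=bs$. Put $\Lambda_\epsilon b=-B_\epsilon[b]_{ss}$. Then $T1=\epsilon B_\epsilon[f]$, and (1.1) gives
$$\oint b'\Lambda_\epsilon b=\int\rho\,B_\epsilon[b]\cdot B_\epsilon[b'].\tag{6.2}$$

Extend $b$ and $\kappa$ independently of $x$. Let $\hat H$ be $\zeta$ times the parallel transport of $H_{ab}$ along $s$. It is traceless and satisfies $\hat H(s,\cdot)=0$. On $x\le x_0$ define
$$\omega_\epsilon=\int_x^{x_0}\rho^{-1}\,\hat H\cdot\nabla s\ dx' .$$
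Since $\nabla s=\hat H+O(x)$, on $\mathcal S$ we have
$$\omega_\epsilon=\kappa^{-1}|H_{ab}|^2\ln(1/\epsilon)+O(|H_{ab}|).\tag{6.3}$$

**Lemma 3.** *As $\epsilon\to0$, $\Lambda_\epsilon b-\omega_\epsilon b$ converges in $C^\infty(\mathcal S)$ to $\Lambda b$, where $\Lambda$ is a symmetric linear operator independent of $f$. Moreover:*

*(a) $\Lambda=\Lambda_*+\mathcal R$, where $\Lambda_*b=-D\cdot(\kappa^{-1}db)$ and $\mathcal R:H^t\to H^{t-3/2}$ is bounded for every real $t$.*

*(b) If $b\in H^1(\mathcal S)$, $bH_{ab}=0$ and $\langle b,\Lambda b\rangle\le0$, then $b=0$.*

*Proof.* Let $h\in E^0$ be harmonic with $h|_{\mathcal S}=-b/\kappa$. We adapt the shift that describes a change of slicing in a static spacetime:
$$\beta_*=\zeta\left(N_0\nabla h-h\nabla N_0+2xh\nabla\kappa\right),\qquad\beta_*|_{\mathcal S}=bs .$$
We have
$$\tfrac12L(N_0\nabla h-h\nabla N_0)=N_0\nabla^2h-h\nabla^2N_0,$$
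and on $\mathcal S$
$$\nabla^2N_0=\kappa\hat H+dx\otimes d\kappa+d\kappa\otimes dx.$$
The last term of $\beta_*$ cancels the mixed components. Using Hardy's inequality for $(\kappa h+b)/x$, we obtain
$$\tfrac12L\beta_*=b\hat H+N_0\left(\zeta\nabla^2h+F_b\right),\qquad\|F_b\|_{X^k}\le C\|b\|_{H^{k+1/2}} .$$
Therefore
$$B_\epsilon[b]=\frac{b\hat H}\rho+B'_\epsilon,\qquad B'_\epsilon=\frac{N_0}\rho\left(\zeta\nabla^2h+F_b\right)+L_\rho Y_\epsilon ,$$
where $Y_\epsilon\in\mathring E$ is fixed by $\operatorname{div}B_\epsilon[b]=0$.

Because $\hat H$ is tangential, $\hat H(\nabla\rho,\cdot)=O(\rho)$. So $\operatorname{div}(b\hat H/\rho)$ is only of order $1/x$. By Hardy's inequality it is bounded in $\mathring E^*$, together with $k$ derivatives $Z$, by $C\|b\|_{H^{k+1}}$. This holds for $\epsilon=0$ as well.

Lemma 1 and Appendix A.1 now define $Y_0$ and $B_0'$, and bound $B_\epsilon'$ in every $X^k$. By uniqueness at $\epsilon=0$, $B'_\epsilon\to B'_0$ weakly. Furthermore
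$$\operatorname{div}(\zeta\nabla^2h)=\zeta\operatorname{Ric}(\nabla h,\cdot)+\zeta'\,\nabla^2h(s,\cdot)$$
is bounded in $X^k$ by $C\|b\|_{H^{k+1/2}}$, using interior estimates for the last term. Hence
$$B'_0=\zeta\nabla^2h+B'',\qquad\|B''\|_{X^k}+\|Y_0\|_{E^k}\le C\|b\|_{H^{k+1}} .\tag{6.4}$$

*Convergence and (a).* On $x\le x_0$ consider $J_\epsilon=B'_\epsilon(s,\cdot)+b\,\omega_\epsilon s$. The terms in $1/\rho$ cancel in its divergence:
$$\operatorname{div}J_\epsilon=B'_\epsilon\cdot\nabla s+b\,\omega_\epsilon\operatorname{div}s .$$
The function $\omega_\epsilon$ and its tangential derivatives are $O(1+|\ln x|)$. So $J_\epsilon$ and its divergence converge weakly in every $X^k$. The normal traces $\omega_\epsilon b-\Lambda_\epsilon b$ therefore converge in $C^\infty$. Their limit $-\Lambda b$ is the normal trace of $J_0$, which does not involve $f$. Symmetry follows from (6.2).

The term $\zeta\nabla^2h(s,\cdot)$ contributes $\nabla^2h(s,s)=\Delta_{\mathcal S}(b/\kappa)$ to this trace. By (6.4), the rest of $J_0$ and its divergence are bounded in $X^k$ by $C\|b\|_{H^{k+1}}$. Thus $\mathcal R$ maps $H^{k+1}$ to $H^{k-1/2}$ for all $k\ge0$. Since $\mathcal R$ is symmetric, duality and interpolation give (a).

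*Proof of (b).* For smooth $b$, expand (6.2) with $b'=b$. The area elements of the level sets differ from that of $\mathcal S$ by $O(x)$, so
$$\int\frac{|b\hat H|^2}\rho-\oint\omega_\epsilon b^2=O\Big(\oint b^2|H_{ab}|\Big).$$
The cross term tends to $2\int b\hat H\cdot B_0'$. We estimate it by (6.4), integrating the term in $\nabla^2h$ once by parts. No boundary term appears, because $\hat H$ is tangential. Weak lower semicontinuity then gives
$$\langle b,\Lambda b\rangle\ge\int N_0|B'_0|^2-C\|bH_{ab}\|_{H^1}\|b\|_{H^1}.$$
By (a) and Fatou's lemma, this extends to all $b\in H^1$.

Under the hypotheses of (b) we get $B'_0=0$ and $b\hat H=0$. Hence $\beta=\beta_*+2N_0Y_0$ satisfies $L\beta=0$. Interior estimates give $\|\zeta x\nabla^2h\|_{L^2}\le C\|h\|_{E^0}$. So $\beta\in E^0$ depends continuously on $b\in H^1$, and its trace is $bs$. It follows that $\beta=0$ and $b=0$. $\square$

Combining (2.10), (6.1) and Lemma 3, we obtain, uniformly on $\mathcal S$,
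$$\boxed{\ N\Psi^6\,\theta_{(k)}=A_{ss}=-\epsilon\left[\omega_\epsilon f+\Lambda f+o(1)\right]\ }\tag{6.5}$$

### 6.3 Choice of the horizon lapse

Let $\mathcal U=\{H_{ab}=0\}$ be the set of umbilic points. It is closed, and it is non-empty because a sphere carries no line field. By (6.3), $\omega_\epsilon\ge-o(1)$ everywhere, and $\omega_\epsilon\to+\infty$ uniformly outside any neighbourhood of $\mathcal U$. The bracket in (6.5) therefore has a positive lower bound for small $\epsilon$ as soon as
$$\Lambda f>0\quad\text{on }\mathcal U.\tag{6.6}$$

Suppose that no smooth $f>0$ satisfies (6.6). By the Hahn–Banach theorem in $C^0(\mathcal U)$, there is a non-zero measure $\nu\ge0$ supported in $\mathcal U$ such that $\langle\nu,\Lambda f\rangle\le0$ for all smooth $f>0$. Thus $\Lambda\nu$ is a non-positive measure.

Measures on $\mathcal S$ belong to $H^{-5/4}$. By Lemma 3(a) and the ellipticity of $\Lambda_*$, $\nu\in H^t$ implies $\nu\in H^{\min(t+1/2,\,3/4)}$. Hence $\nu\in H^{3/4}$ and $\mathcal R\nu\in H^{-3/4}$.

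The functions $\nu_t=e^{-t\Lambda_*}\nu$ are smooth and non-negative. Therefore
$$0\ge\langle\nu_{2t},\Lambda\nu\rangle=\oint\kappa^{-1}|d\nu_t|^2+\langle\nu_{2t},\mathcal R\nu\rangle .$$
The last term converges as $t\to0$. So $\nu\in H^1$ and $\langle\nu,\Lambda\nu\rangle\le0$. Since $\nu H_{ab}=0$, Lemma 3(b) gives $\nu=0$, a contradiction. The open condition (6.6) is thus satisfied by some $f>0$.

Next fix $P\in\mathcal U$. If $\Lambda f(P)\ge0$ for all $f>0$, then $\Lambda\delta_P$ is a measure. The same regularity argument would give $\delta_P\in H^{3/4}$, which is false. So $\Lambda f(P)<0$ for a non-empty open set of functions $f>0$. As $\omega_\epsilon(P)=0$, Eq. (6.5) gives $A_{ss}(P)\ge\epsilon/C$ for these functions.

Finally, switching on $(u,V)$ changes $A_{ss}$ by at most $C\eta$ (Sec. 5.2). Both strict signs persist when $\eta/\epsilon$ is small. This proves Theorem 2.

**Example 2 (Schwarzschild seed).** For mass $m$ we have $H_{ab}=0$, $\kappa=1/4m$ and $\nabla^2N_0=N_0\operatorname{Ric}$. Then $B'_0=\nabla^2h-h\operatorname{Ric}$ exactly, and
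$$\Lambda=-4m\,\Delta_{\mathcal S}+\frac1m .$$
For $f=1$, Eq. (6.5) gives $K(s,s)\sim-N/m$ on the horizon. This agrees with the stationary maximal slicings of the Schwarzschild spacetime [3, Eqs. (52)–(53)].

For $f=1+k\cos\theta$ we find $\Lambda f=(1+3k\cos\theta)/m$. For small $\epsilon$, the horizon is thus future marginally trapped if $|k|<\frac13$, and is not if $\frac13<|k|<1$.

## 7. Conclusion

The non-expanding horizon boundary conditions, with $b=N$ and either a Dirichlet or a Hájíček condition on the lapse, define a solvable problem for the five XCTS equations in every Yamabe positive conformal class. Neither the umbilical condition nor the decoupling of the constraints used in [10] is needed. The concern raised there about the sign of $\theta_{(k)}$ is justified for some horizon lapses, but a suitable choice of lapse always removes it in the regime of Theorem 2.

The results have definite limits. They concern maximal slices and a small horizon lapse, and the thresholds are not explicit. In particular we do not show that the allowed angular velocities reach the Keplerian value for a given binary. Uniqueness is only local. The constant surface gravity condition of [4] is not treated. As in [1, 10], the equilibrium is instantaneous, and we do not claim that $\mathcal S$ is the outermost marginally trapped surface.

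## Appendix A. Tangential calculus

### A.1 Higher tangential derivatives

We use the standard commutator argument for conormal regularity. The flows of the fields $Z$ preserve $\mathcal S$. They act as strongly continuous groups on $L^2$, $E^0$, $\mathring E$, their duals, and $H^{\pm1/2}(\mathcal S)$.

Call a uniformly bounded family $\mathcal A_\epsilon$ of operators between these spaces *regular* if the following holds for every composition $\Phi_t$ of such flows, with $t=(t_1,\dots,t_j)$. The map
$$t\mapsto\Phi_t^*\,\mathcal A_\epsilon\,(\Phi_t^*)^{-1}$$
is smooth in operator norm near $0$, and its derivatives at $0$ are bounded uniformly in $\epsilon$.

Sums, products and uniformly bounded inverses of regular families are regular. Differentiation gives $Z\mathcal A_\epsilon=\mathcal A_\epsilon Z+\mathcal A'_\epsilon$, with $\mathcal A'_\epsilon$ regular. By induction, a regular family is uniformly bounded between the corresponding spaces with $k$ derivatives $Z$.

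Conjugating a differential operator simply pulls back its coefficients. The operators $\nabla$, $\operatorname{div}$, $L$, the form $Q$, the Dirichlet forms and the trace on $\mathcal S$ are therefore regular. So are $L_\rho$ and multiplication by $\zeta\epsilon/\rho$, because
$$|Z^\alpha(\zeta\epsilon/\rho)|\le C,\qquad|Z^\alpha\nabla\ln\rho|\le C/x\ \text{ near }\mathcal S,\qquad|Z^\alpha\nabla\ln\rho|\le C/r\ \text{ elsewhere}.$$

It follows that the harmonic extension, $\mathcal P$, the scalar solution operators, $(\operatorname{div}L_\rho)^{-1}$, $\Pi$ and $T$ are regular. The normal trace extends to a regular operator on all $L^2$ tensors if we define it by (1.1), with $W$ extended harmonically for the connection Laplacian. Hence $G$ is regular. So is $(1-GT)^{-1}$, once it is uniformly bounded on $H^{1/2}$.

### A.2 Products

On $\mathcal C$, let $L^p_xL^2$ denote $L^p([0,3x_0];L^2(\mathcal S))$. Define
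$$\|w\|_{\mathcal B}=\sum_{|\alpha|\le3}\Big(\|Z^\alpha w\|_{L^\infty_xL^2}+\|r^{-1}Z^\alpha w\|_{L^2(\Sigma\setminus\mathcal C)}\Big),$$
$$\|F\|_{\mathcal F}=\sum_{|\alpha|\le3}\Big(\|Z^\alpha F\|_{L^1_xL^2}+\|rZ^\alpha F\|_{L^2(\Sigma\setminus\mathcal C)}\Big).$$
The trace and Hardy inequalities give $E^3\subset\mathcal B$. They also show that $Z^\alpha F\in(E^0)^*$ for $F\in\mathcal F$ and $|\alpha|\le3$. With A.1, this gives the scalar solution operators used in Sec. 5.

In a derivative of order at most three of a product, one factor carries at most one derivative. That factor has two derivatives to spare. On $\mathcal C$ we bound it on each level set by $H^2(\mathcal S)\subset L^\infty$, and then use Hölder's inequality in $x$. Outside $\mathcal C$, the weighted Sobolev inequality bounds it by $Cr^{-1/2}$, $Cr^{-3/2}$ or $Cr^{-5/2}$ times its norm in $\mathcal B$, $X^3$ or $\mathcal F$ respectively. This proves (5.1), and shows that $\mathcal B$ is a Banach algebra contained in $L^\infty$.

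### A.3 Division by the lapse

We show that, if $v\in E^3$ vanishes on $\mathcal S$, then
$$\|v/\rho\|_{\mathcal B}\le C\left(\|v\|_{E^3}+\|\Delta v\|_{\mathcal F}\right).\tag{A.1}$$
Only the region $x\le x_0$ needs an argument. Let $q_x$ be the metric of the level sets. For $|\alpha|\le3$, the function $w=Z^\alpha v$ satisfies
$$\partial_x^2w+D_a\big(q_x^{ab}D_bw\big)=F .$$
Here $F-Z^\alpha\Delta v$ involves only $Z^\beta v$ and $\nabla Z^\beta v$ with $|\beta|\le3$. So $\|F\|_{L^1_xL^2}$ is bounded by the right-hand side of (A.1).

Let $l(x)=\|w(x,\cdot)\|_{L^2(\mathcal S)}$. Test the equation with $\chi(x)\,w/\sqrt{l^2+t}$, where $\chi\ge0$ has compact support in $(0,x_0)$, and let $t\downarrow0$. The tangential term has a favourable sign, and we find $l''\ge-\|F(x,\cdot)\|_{L^2}$ as distributions. Thus
$$l(x)+\int_0^x(x-x')\,\|F(x',\cdot)\|_{L^2}\,dx'$$
is convex and vanishes at $0$. Consequently
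$$l(x)\le x\left(l(x_0)/x_0+\|F\|_{L^1_xL^2}\right).$$
Since $|Z^\alpha(1/\rho)|\le C/x$, the estimate (A.1) follows.

## Appendix B. Ellipticity and smoothness

Fix $\epsilon>0$. The fields $U=(\Psi-1,N\Psi-1,\beta)$ of Sec. 5 belong to $E^3$. They solve a system with principal part $\operatorname{diag}(\Delta,\Delta,\operatorname{div}L)$, whose other terms are smooth in $U$ and at most quadratic in $\nabla U$.

For $x>2x_0$ we have $U\in H^4_{\rm loc}$. On $\mathcal C$ we have $\nabla U\in L^2_xH^3$, so the equations give $\partial_x^2U\in L^1_xH^2$. Hence $\nabla U$ is continuous in $x$ with values in $H^2(\mathcal S)$, and $U\in C^1$. The boundary values lie in $H^{7/2}(\mathcal S)\subset C^{2,1/2}$. Linear $L^p$ and Schauder theory for the Dirichlet problem then give $U\in C^{2,1/2}$ up to $\mathcal S$.

By the regularity theorem for non-linear elliptic boundary value problems [17, Theorem 11.1], such a solution is smooth if the linearized boundary conditions are complementing. For $\tau=1$ we use the local form $D\cdot\Omega=\Delta_{\mathcal S}\varphi$ of (2.8).

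Freeze the coefficients and consider a mode $\cos y$ along the boundary of the half-space $x\geq0$. Let $\phi$, $\nu$ and $z=\nu-2\phi$ be the boundary amplitudes of $\delta\ln\Psi$, $\delta\ln N$ and $\delta\ln(N\Psi^{-2})$. The decaying solution of $\operatorname{div}L\,\delta\beta=0$ which satisfies the linearization of (2.6) is $\delta\beta=N\Psi^{-2}zW$, with
$$W=e^{-x}\left[\left(1+\tfrac x7\right)\cos y\ \partial_x+\tfrac x7\sin y\ \partial_y\right].$$
At $x=0$,
$$\tfrac12(LW)_{xx}=-\tfrac47\cos y,\qquad\tfrac12(LW)_{xy}=\tfrac37\,\partial_y\cos y .$$
Condition (2.5) gives $-4\phi-\frac47z=0$, so $z=-7\phi$ and $\nu=-5\phi$. Condition (2.8) gives $\nu+a\phi=\frac37\tau z$, that is,
$$(a+3\tau-5)\,\phi=0 .$$
The complementing condition therefore holds if and only if $a+3\tau\ne5$. This covers both cases of Theorem 1.
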